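\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\diag}{diag}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\B}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathbb K}
\newcommand{\Cr}{C^*_{\mathrm r}}
\newcommand{\Ce}{C^*_{\mathrm{ess}}}
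\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of the dichotomy]{A short proof of the dichotomy\\ for twisted groupoid $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kwa\'sniewski, Meyer and Prasad showed that a simple reduced $C^*$-algebra of a twisted, topologically free \'etale groupoid is stably finite or purely infinite if the type semigroup has plain paradoxes. We give a short proof of this and of the accompanying criteria for stable finiteness, ideal structure and pure infiniteness, in their original generality. One convex separation yields either an invariant measure or a paradoxical decomposition, and one scalar matrix turns such a decomposition into a Cuntz subequivalence. No structure theory of type semigroups is needed.
\end{abstract}

\maketitle

\section{Introduction}

Tarski~\cite{Tarski} proved that paradoxical decompositions are the only obstruction to finitely additive invariant measures. For simple $C^*$-algebras, the corresponding alternative would be between stable finiteness and pure infiniteness. It fails in general~\cite{Rordam}, but it can be recovered for algebras built from dynamics when the dynamical paradoxes are well behaved. Type semigroups were brought into this subject by Kerr--Nowak~\cite{KN} and R{\o}rdam--Sierakowski~\cite{RS}. They led to dichotomies for ample Hausdorff groupoids, due to B\"onicke--Li~\cite{BL} and Rainone--Sims~\cite{RaS}. Ma~\cite{Ma} treated Hausdorff \'etale groupoids with dynamical comparison.

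Kwa\'sniewski, Meyer and Prasad~\cite{KMP} allow twists, non-Hausdorff groupoids and arbitrary locally compact Hausdorff unit spaces. The purpose of this article is to reprove their main theorem, \cite[Theorem~B]{KMP}, whose last part is the dichotomy. The terminology is recalled in Sections \ref{sec:cuntz}--\ref{sec:type}.

\begin{thmx}\label{thm:main}
Consider a twisted \'etale groupoid $(\G,\LL)$ with an inverse semigroup basis~$\B$. Suppose that each member of~$\B$ is precompact and $\sigma$-compact and that $\LL$ is trivial on it. Write $S=S_\B(\G)$ for the type semigroup.
\begin{enumerate}
\item\label{m1} For simple $\Cr(\G,\LL)$, stable finiteness is equivalent to the existence of a nontrivial state on~$S$.
\item\label{m2} If $\G$ is residually topologically free and $(\G,\LL)$ is essentially exact, then the ideals of $\Ce(\G,\LL)$ correspond naturally and bijectively to the regular ideals of~$S$.
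\item\label{m3} In the situation of~\ref{m2}, let the regular ideals be finite in number or separated by the compact open subsets of the unit space that belong to~$\B$. Then pure infiniteness passes from $S$ to $\Ce(\G,\LL)$.
\item\label{m4} If $S$ is almost unperforated, then pure infiniteness passes from $\Cr(\G,\LL)$ to~$S$.
\item\label{m5} If $\G$ is topologically free, $S$ has plain paradoxes and $\Cr(\G,\LL)$ is simple, then $\Cr(\G,\LL)$ is stably finite or purely infinite.
\end{enumerate}
\end{thmx}

The proof in~\cite{KMP} starts from an inductive decomposition lemma for sums of characteristic functions, which makes $S$ an ordered monoid and underlies its map to the Cuntz semigroup. Tarski's Theorem then gives a state. This state is regularised and extended from a content to a measure, the latter through deficient topological measures. Pure infiniteness is imported from~\cite{KM2}. A later approach, by Armstrong, Clark, an Huef, Mart\'inez and Tolich~\cite{ACHMT}, develops dynamical Cuntz semigroups and their retracts. It applies to noncommutative coefficient algebras, and for groupoids it recovers a special case of the results of~\cite{KMP}, with compact unit space.

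Two observations let us bypass these constructions.

First, the ways of moving a positive continuous function into a given open set form a convex set that depends additively on the function. Separating this set from the small functions produces an invariant Radon measure at once. If separation is impossible, rounding produces a paradoxical decomposition (Proposition~\ref{prop:alternative}). This replaces Tarski's Theorem, the regularisation and the measure extension.

Secondly, Cuntz comparison of diagonal matrices over $C_0(X)$ is implemented at all points of~$X$ by a single scalar matrix with nonzero minors (Lemma~\ref{lem:rank}). This replaces the decomposition lemma and the stabilisation of the groupoid. We never even use that the relation defining~$S$ is transitive or compatible with addition.

The other ingredients are known, and we include their short proofs. Lemma~\ref{lem:projection} is the scaling element argument of Blackadar--Cuntz~\cite{BC}, as used by Pasnicu--R{\o}rdam~\cite{PR}. Lemma~\ref{lem:support} is the cut-down argument of \cite{AS,LS,RS}, whose conclusion for essential algebras is due to Kwa\'sniewski--Meyer~\cite{KM1}. The routine verifications in Lemmas \ref{lem:trace} and~\ref{lem:ideals} follow~\cite{KMP}. The use of convex separation to relate invariant measures to equidecompositions of functions goes back at least to Levy~\cite[Section~3]{Levy}, and our formula for the measure is of Riesz--Kantorovich type. The separate classification of all regular states by traces in \cite[Theorem~A]{KMP} is neither used nor reproved.

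Section~\ref{sec:cuntz} lists the general facts about Cuntz comparison that we quote and proves two lemmas. Sections \ref{sec:groupoids} and~\ref{sec:type} deal with the groupoid $C^*$-algebras and the type semigroup. Section~\ref{sec:measures} contains the alternative between measures and paradoxes and describes the ideals. Theorem~\ref{thm:main} is assembled in Section~\ref{sec:main}.

\section{Cuntz comparison}\label{sec:cuntz}

Let $A$ be a $C^*$-algebra; its ideals are understood to be closed and two-sided. For positive $a,b\in A\otimes\K$, we write $[a]\le[b]$ if $a$ is a norm limit of elements $z^*bz$. The resulting classes form the ordered monoid $\Cu(A)$ under direct sum, and inequalities in it are preserved by $^*$-homomorphisms. We have $[z^*z]=[zz^*]$, and $[a]\le[b]$ whenever $a$ lies in the hereditary subalgebra generated by~$b$. The algebra $A$ is \emph{purely infinite} if $2[a]\le[a]$ for all $a\in A^+$ (see \cite[Theorem~4.16]{KR1}). It is \emph{stably finite} if $A\otimes\K$ has no infinite projection. We quote four standard facts, for $a,b\in A^+$.
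\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{C1} $[a]\le[b]$ if and only if $[(a-\eps)_+]\le[b]$ for all $\eps>0$, if and only if for all $\eps>0$ there is $z\in A$ with $z^*z=(a-\eps)_+$ and $zz^*\in\overline{bAb}$ (see \cite[Section~2]{KR1} and \cite[Lemma~2.3]{KR2}).
\item\label{C2} If $a$ is in the ideal generated by~$b$ and $\eps>0$, then $[(a-\eps)_+]\le n[b]$ for some~$n$. If also $2[b]\le[b]$, then $[a]\le[b]$ (see \cite[Propositions 2.7 and~3.5]{KR1}).
\item\label{C3} A lower semicontinuous trace $\tau\colon A^+\to[0,\infty]$ defines an additive, order-preserving map $d_\tau\colon\Cu(A)\to[0,\infty]$ with $d_\tau([a])=\lim_n\tau(a^{1/n})$ (see \cite[Section~4]{ERS}).
\item\label{C4} If each nonzero hereditary subalgebra of each quotient of~$A$ contains an infinite projection, then $A$ is purely infinite \cite[Proposition~4.7]{KR1}.
\end{enumerate}
By~\ref{C1}, a projection $p$ with $[p]\le[b]$ is Murray--von Neumann equivalent to a projection in $\overline{bAb}$. In particular, a nonzero projection with $2[p]\le[p]$ is infinite.

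The \emph{open support} of a function~$a$ is $\supp a=\{a\ne0\}$.

\begin{lemma}\label{lem:rank}
Let $X$ be a locally compact Hausdorff space. If $a_1,\dots,a_n$ and $b_1,\dots,b_m$ in $C_0(X)^+$ satisfy $\sum_i1_{\supp a_i}\le\sum_j1_{\supp b_j}$, then $\sum_i[a_i]\le\sum_j[b_j]$ in $\Cu(C_0(X))$.
\end{lemma}

\begin{proof}
Fix a real $m\times n$ matrix~$T$ whose square submatrices are all invertible, such as the Cauchy matrix with entries $1/(i+j)$. Put
\[
a=\diag(a_i),\qquad b=\diag(b_j),\qquad c=aT^*bTa.
\]
Then $[c]\le[b]$. For $x\in X$, let $I=\{i:a_i(x)>0\}$ and $J=\{j:b_j(x)>0\}$. Since $|I|\le|J|$, the $J\times I$ block of~$T$ is injective. Hence $\ker c(x)=\ker\bigl(b(x)^{1/2}Ta(x)\bigr)=\ker a(x)$. So the positive elements
\[
a-a^{1/2}c(c+\eps)^{-1}a^{1/2}=a^{1/2}\eps(c+\eps)^{-1}a^{1/2}
\]
decrease pointwise to~$0$ as $\eps\searrow0$. The convergence is uniform by Dini's Theorem. Thus $a=\lim z_\eps^*cz_\eps$ for $z_\eps=(c+\eps)^{-1/2}a^{1/2}$, and $[a]\le[c]\le[b]$.
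\end{proof}

The next lemma is needed only for parts \ref{m1} and~\ref{m3} of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:projection}
If $a\in A^+$ satisfies $2[a]\le[(a-\eps)_+]$ for some $\eps>0$, then there is a projection $p\in A$ with $[p]=[a]$. In particular, $2[p]\le[p]$.
\end{lemma}

\begin{proof}
Let $c=\min(2a/\eps,2)$ and $e=(c-1)_+$. Then $[c]=[a]$, and $e$ is a positive contraction that acts as a unit on the hereditary subalgebra~$H$ generated by $(a-\eps)_+$. Applying~\ref{C1} to $c\oplus c$ and $(a-\eps)_+\oplus0$ gives a row $(x,y)$ over~$A$ with
\[
x^*x=y^*y=e,\qquad x^*y=0,\qquad xx^*,\,yy^*\in H.
\]
Hence $(1-e)^{1/2}x=(1-e)^{1/2}y=0$. So $v=x+(1-e)^{1/2}$ is an isometry in the unitisation of~$A$, and $v^*y=0$. Since $v-1\in\overline{aAa}$, the projection $p=1-vv^*$ lies in $\overline{aAa}$, and $py=y$. Therefore $[a]\le[(a-\eps)_+]\le[e]=[yy^*]\le[p]\le[a]$.
\end{proof}

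\section{Twisted groupoid $C^*$-algebras}\label{sec:groupoids}

From now on, $\G$ is an \'etale groupoid with nonempty, locally compact Hausdorff unit space~$X$, and $\LL$ is a Fell line bundle over~$\G$. We assume neither that $\G$ is Hausdorff nor any countability condition. Bisections are open. A bisection~$W$ gives a homeomorphism $\theta_W\colon s(W)\to r(W)$. For $Y\subseteq X$, let $\G_Y=s^{-1}(Y)\cap r^{-1}(Y)$.

We recall the definitions of the two algebras (see~\cite{KM1}). Extended by zero, the sections in $C_c(W,\LL)$ for all bisections~$W$ span a convolution $^*$-algebra. Its closure in the regular representation on $\ell^2(\G,\LL)$ is $\Cr(\G,\LL)$, which contains $C_0(X)$ and each $C_0(W,\LL)$. Taking matrix coefficients identifies each $a\in\Cr(\G,\LL)$ with a Borel section such that $|a(\gamma)|\le\|a\|$. The map $\E(a)=a|_X$ is positive, and
\begin{equation}\label{eq:E}
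\E(a^*a)(x)=\sum_{s(\gamma)=x}|a(\gamma)|^2,\qquad
\E(aa^*)(x)=\sum_{r(\gamma)=x}|a(\gamma)|^2.
\end{equation}
The elements~$a$ for which $\supp\E(a^*a)$ is meagre form an ideal~$N$, and $\Ce(\G,\LL)$ is the quotient by~$N$. Baire's Theorem gives $N\cap C_0(X)=0$.

For an invariant open set $Y\subseteq X$, the ideal generated by $C_0(Y)$ in either algebra is the closed span of the spaces $C_c(W,\LL)$ with $W\subseteq\G_Y$. In $\Cr(\G,\LL)$, its elements vanish outside~$\G_Y$. Consequently, \emph{if $\Cr(\G,\LL)$ is simple, then it equals $\Ce(\G,\LL)$ and $\G$ is minimal}, that is, $\emptyset$ and~$X$ are the only invariant open sets.

\begin{definition}
The groupoid $\G$ is \emph{topologically free} if no nonempty open set consists of non-units~$\gamma$ with $s(\gamma)=r(\gamma)$. It is \emph{residually topologically free} if $\G_Z$ is topologically free for all closed invariant $Z\subseteq X$. The pair $(\G,\LL)$ is \emph{essentially exact} if, for all invariant open $Y\subseteq X$, restriction of sections induces a surjection $\Ce(\G,\LL)\to\Ce(\G_{X\setminus Y},\LL)$ whose kernel is the ideal generated by $C_0(Y)$.
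\end{definition}

\begin{lemma}\label{lem:support}
Let $\G$ be topologically free. For each nonzero $b\in\Ce(\G,\LL)^+$ there is a nonzero $a\in C_0(X)^+$ with $[a]\le[b]$.
\end{lemma}

\begin{proof}
Lift $b$ to a positive element of $\Cr(\G,\LL)$, again called~$b$. Since $b^{1/2}\notin N$, we may rescale $b$ so that $\{\E(b)>3\}$ is not meagre. Choose $c=\sum_{i=1}^nc_i$ with $\|b-c\|<1$, where $c_i\in C_c(W_i,\LL)$ vanishes outside a compact subset~$K_i$ of a bisection~$W_i$. The open set
\[
Z_i=(W_i\cap X)\cup(X\setminus s(K_i))\cup\{x\in s(W_i):\theta_{W_i}(x)\ne x\}
\]
is dense in~$X$. Indeed, if $V\subseteq X\setminus Z_i$ is open, then $V\subseteq s(W_i)$ and $W_iV$ consists of non-units with equal range and source, so $V=\emptyset$.

Hence there is $x\in\bigcap_iZ_i$ with $\E(b)(x)>3$. A sufficiently small open neighbourhood $V\subseteq X$ of~$x$ satisfies $V\subseteq W_i$ or $VK_iV=\emptyset$ for each~$i$. So $c|_{\G_V}$ vanishes off the units and is a continuous function~$\xi$ on~$V$. As $\operatorname{Re}\xi(x)>2$, we may shrink $V$ so that $\operatorname{Re}\xi>2$ on~$V$. Any nonzero $\phi\in C_c(V)^+$ then satisfies
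\[
\phi b\phi\ge\phi(\operatorname{Re}c-1)\phi=\phi^2(\operatorname{Re}\xi-1)\ge\phi^2.
\]
Take $a=\phi^2$.
\end{proof}

\section{The type semigroup}\label{sec:type}

An \emph{inverse semigroup basis} is a basis~$\B$ for the topology of~$\G$ that consists of bisections, is closed under products and inverses, and for which $\OO=\{W\in\B:W\subseteq X\}$ is closed under finite unions. We may assume $\emptyset\in\B$. Fix $\B$ as in Theorem~\ref{thm:main}; precompactness of~$W$ means that the sets $s(W),r(W)\in\OO$ have compact closures in~$X$.

Write $V\Subset U$ if $\overline V$ is a compact subset of~$U$. If a compact set~$K$ lies in an open set $U\subseteq X$, then a finite union of basic sets gives $V\in\OO$ with $K\subseteq V\Subset U$. We use this without comment.

Let $F(\OO)$ and $F(\B)$ consist of the finite sums of characteristic functions of members of $\OO$ and~$\B$, respectively. For a function $\beta\ge0$ on~$\G$, put
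\[
s_*\beta(x)=\sum_{s(\gamma)=x}\beta(\gamma),\qquad r_*\beta(x)=\sum_{r(\gamma)=x}\beta(\gamma).
\]
For $k,f\in F(\OO)$, \emph{compact containment} $k\ll f$ means that $\{k\ge j\}\Subset\{f\ge j\}$ for all $j\ge1$. This is the way-below relation for pointwise suprema: such~$k$ form a directed set with supremum~$f$, and by compactness each lies below a member of any directed set whose supremum dominates~$f$.

\begin{definition}[\cite{KMP}]
For $f,g\in F(\OO)$, write $f\precsim g$ if each $k\ll f$ admits $\beta\in F(\B)$ with $k\le s_*\beta$ and $r_*\beta\le g$. The \emph{type semigroup} $S=S_\B(\G)$ is obtained from $F(\OO)$ by identifying $f$ and~$g$ when $f\precsim g\precsim f$, and is ordered by~$\precsim$.
\end{definition}

We work only with the relation~$\precsim$ on $F(\OO)$. In these terms, the notions in Theorem~\ref{thm:main} read as follows, with $f,g\in F(\OO)$ and $n\ge1$ arbitrary.
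\begin{itemize}
\item $S$ is \emph{purely infinite} if $2f\precsim f$ always holds.
\item $S$ \emph{has plain paradoxes} if $(n+1)f\precsim nf$ implies $2f\precsim f$.
\item $S$ is \emph{almost unperforated} if $(n+1)f\precsim ng$ implies $f\precsim g$.
\item A \emph{state} is an additive map $\nu\colon F(\OO)\to[0,\infty]$ with $\nu(0)=0$ such that $f\precsim g$ implies $\nu(f)\le\nu(g)$. It is \emph{nontrivial} if it takes a value in $(0,\infty)$.
\item An \emph{ideal} is a submonoid $I\subseteq F(\OO)$ such that $f\precsim g\in I$ implies $f\in I$. It is \emph{regular} if $f\in I$ whenever all $k\ll f$ lie in~$I$.
\end{itemize}

\begin{lemma}\label{lem:transfer}
Let $a,c\in C_0(X)^+$ and $m,n\ge1$. If some $\beta\in F(\B)$ satisfies $m1_{\supp a}\le s_*\beta$ and $r_*\beta\le n1_{\supp c}$, then $m[a]\le n[c]$ in $\Cu(\Cr(\G,\LL))$.
\end{lemma}

\begin{proof}
Write $\beta=\sum_j1_{W_j}$ with $W_j\in\B$. Since $W_j$ is $\sigma$-compact and $\LL|_{W_j}$ is trivial, there is a section $w_j\in C_0(W_j,\LL)$ without zeros in~$W_j$. The functions $w_j^*w_j$ and $w_jw_j^*$ have open supports $s(W_j)$ and $r(W_j)$. Two applications of Lemma~\ref{lem:rank} give
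\[
m[a]\le\sum_j[w_j^*w_j]=\sum_j[w_jw_j^*]\le n[c].\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:infinite}
If $S$ is purely infinite, then $2[a]\le[a]$ for all $a\in C_0(X)^+$, both in $\Cr(\G,\LL)$ and in its quotients.
\end{corollary}

\begin{proof}
Given $\eps>0$, choose $U,V\in\OO$ with $\{a\ge\eps\}\subseteq V\Subset U\subseteq\supp a$. Then $2\cdot1_V\ll2\cdot1_U\precsim1_U$, so Lemma~\ref{lem:transfer} gives $2[(a-\eps)_+]\le[a]$. Now use~\ref{C1}.
\end{proof}

\section{Invariant measures and regular ideals}\label{sec:measures}

\subsection{Measures and paradoxes}

For $W\in\B$ and $\phi\in C_c(s(W))$, let $W\cdot\phi=\phi\circ\theta_W^{-1}\in C_c(r(W))$. A Radon measure~$\mu$ on an invariant open set~$Y$ is \emph{invariant} if $\int W\cdot\phi\,d\mu=\int\phi\,d\mu$ for all $W\in\B$ and $\phi\in C_c(s(W)\cap Y)$. By uniqueness in Riesz's Theorem, each $\theta_W$ then preserves the measure of Borel subsets of $s(W)\cap Y$.

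\begin{proposition}\label{prop:alternative}
Let $U\in\OO$ be nonempty and let $Y=r(s^{-1}(U))$ be the invariant open set that it generates. At least one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{alt1} there is an invariant Radon measure~$\mu$ on~$Y$ with $0<\mu(U)<\infty$;
\item\label{alt2} for each compact $K\subseteq Y$ and each $m\ge1$, there are $n\ge1$ and $\beta\in F(\B)$ with $mn1_K\le s_*\beta$ and $r_*\beta\le n1_U$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\phi\in C_c(Y)^+$, let $R(\phi)\subseteq C_c(U)^+$ be the set of all finite sums
\begin{equation}\label{eq:R}
\sum_{j=1}^lW_j\cdot\phi_j,\quad\text{where } W_j\in\B,\ r(W_j)\subseteq U,\ \phi_j\in C_c(s(W_j))^+,\ \sum_{j=1}^l\phi_j=\phi.
\end{equation}
The sources of such bisections cover~$Y$, so a partition of unity shows $R(\phi)\ne\emptyset$. Moreover,
\begin{equation}\label{eq:Rprop}
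R(t\phi)=tR(\phi),\qquad R(\phi+\phi')=R(\phi)+R(\phi'),\qquad R(W\cdot\phi)=R(\phi)
\end{equation}
for $t>0$ and, in the last equation, for $W\in\B$ and $\phi\in C_c(s(W)\cap Y)^+$. The first equation and the inclusion $\supseteq$ in the second are clear. For the other inclusion, split each piece~$\xi$ of a decomposition of $\phi+\phi'$ into $\xi\phi/(\phi+\phi')$ and $\xi\phi'/(\phi+\phi')$. Extended by zero, these are continuous because $0\le\xi\le\phi+\phi'$. For the third equation, replace $(W_j,\phi_j)$ by $(W_jW^{-1},W\cdot\phi_j)$ and use symmetry. In particular, each $R(\phi)$ is convex.

Suppose first that for some~$\phi$, all members of $R(\phi)$ have norm at least~$1$. Then $R(\phi)$ misses the open convex neighbourhood $\Omega=\{\xi:\sup\xi<1\}$ of~$0$ in $C_0(U,\mathbb R)$. The Hahn--Banach Theorem gives a linear functional~$\lambda$ with $\lambda<1$ on~$\Omega$ and $\lambda\ge1$ on $R(\phi)$. As $\Omega$ contains all nonpositive functions and the open unit ball, $\lambda$ is positive and $\|\lambda\|\le1$. Define
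\[
\mu(\xi)=\inf\{\lambda(\psi):\psi\in R(\xi)\}\in[0,\infty),\qquad\xi\in C_c(Y)^+.
\]
By~\eqref{eq:Rprop}, $\mu$ is homogeneous, additive and invariant. So it is an invariant Radon measure on~$Y$. If $\xi\in C_c(U)^+$, then $\xi\in R(\xi)$, so $\mu(\xi)\le\|\xi\|$. Thus $\mu(U)\le1$. Any $\psi\in R(\phi)$ is supported in~$U$ and satisfies $\mu(\psi)=\mu(\phi)\ge1$ by invariance. Thus $\mu(U)>0$, and~\ref{alt1} holds.

Otherwise, each $R(\phi)$ has a member of norm less than~$1$. Given $K$ and~$m$, choose $\phi\in C_c(Y)^+$ with $\phi\ge m+1$ on~$K$, and a sum~$\psi$ as in~\eqref{eq:R} with $\|\psi\|<1$. Choose $n\ge1$ with $n\|\psi\|+l\le n$. For integers $1\le i\le n\|\phi_j\|$, pick $V_{ij}\in\OO$ with
\[
\{n\phi_j\ge i\}\subseteq V_{ij}\subseteq\{n\phi_j>i-1\}.
\]
Then $V_{ij}\subseteq s(W_j)$ and $n\phi_j-1\le\sum_i1_{V_{ij}}\le n\phi_j+1$. So $\beta=\sum_{i,j}1_{W_jV_{ij}}\in F(\B)$ satisfies
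\[
s_*\beta\ge n\phi-l\ge mn\ \text{ on }K,\qquad r_*\beta\le n\psi+l\le n.
\]
Since $r_*\beta$ vanishes outside~$U$, this proves~\ref{alt2}.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $\mu$ be an invariant Radon measure on an invariant open set~$Y$. There is an additive, order-preserving map $d\colon\Cu(\Cr(\G,\LL))\to[0,\infty]$ with $d([a])=\mu(Y\cap\supp a)$ for $a\in C_0(X)^+$. If $Y=X$, then $f\mapsto\int f\,d\mu$ is a state on~$S$.
\end{lemma}

\begin{proof}
Put $\tau(a)=\int_Y\E(a)\,d\mu$ for positive~$a$. This weight is lower semicontinuous by Fatou's Lemma. Any $a\in\Cr(\G,\LL)$ is a uniform limit of finite sums of compactly supported sections on bisections. So it vanishes outside the union of a sequence $W_i\in\B$. Let $P_i=W_i\setminus\bigcup_{j<i}W_j$. By \eqref{eq:E} and invariance,
\[
\tau(a^*a)=\sum_i\int_Ys_*(1_{P_i}|a|^2)\,d\mu=\sum_i\int_Yr_*(1_{P_i}|a|^2)\,d\mu=\tau(aa^*).
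\]
Thus $\tau$ is a trace, and $d=d_\tau$ from~\ref{C3} has the required properties.

Now let $Y=X$ and $f=\sum_i1_{U_i}\precsim g$. If $V_i\Subset U_i$ are in~$\OO$, then $k=\sum_i1_{V_i}\ll f$. So some $\beta\in F(\B)$ gives $\int k\,d\mu\le\int s_*\beta\,d\mu=\int r_*\beta\,d\mu\le\int g\,d\mu$. Inner regularity yields $\int f\,d\mu\le\int g\,d\mu$.
\end{proof}

\subsection{Regular ideals}

This subsection is used only for parts \ref{m2} and~\ref{m3} of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:ideals}
The map $Y\mapsto I_Y=\{f\in F(\OO):\supp f\subseteq Y\}$ is a bijection from the invariant open subsets of~$X$ onto the regular ideals of~$S$.
\end{lemma}

\begin{proof}
The set $\supp f$ is the union of the $V\in\OO$ with $1_V\ll f$. So if $f\precsim g$, each point of $\supp f$ is the source of an arrow with range in $\supp g$. These two observations show that $I_Y$ is a regular ideal. It determines~$Y$ because $\OO$ is a basis.

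Conversely, given a regular ideal~$I$, put $Y=\bigcup_{g\in I}\supp g$. If $g\in I$ and $W\in\B$ satisfy $r(W)\subseteq\supp g$, then $\beta=1_W$ shows $1_{s(W)}\precsim g$. Hence $Y$ is invariant, and clearly $I\subseteq I_Y$. If $k\ll f\in I_Y$, compactness gives $g\in I$ with $k\le g$. Then $\beta=g$ shows $k\precsim g$, so $k\in I$. Regularity gives $f\in I$.
\end{proof}

Thus the separation hypothesis in Theorem~\ref{thm:main}.\ref{m3} provides, for invariant open sets $Y\subsetneq Z$, a compact $K\in\OO$ with $K\subseteq Z$ and $K\not\subseteq Y$.

\begin{lemma}\label{lem:Cideals}
Let $\G$ be residually topologically free and $(\G,\LL)$ essentially exact. Let $D_Y$ be the ideal of $D=\Ce(\G,\LL)$ generated by $C_0(Y)$. Then $Y\mapsto D_Y$ is a bijection from the invariant open subsets of~$X$ onto the ideals of~$D$. For each nonzero $b\in(D/D_Y)^+$, there is $a\in C_0(X)^+$ whose image $\dot a$ in $D/D_Y$ is nonzero and satisfies $[\dot a]\le[b]$.
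\end{lemma}

\begin{proof}
Essential exactness identifies $D/D_Y$ with $\Ce(\G_{X\setminus Y},\LL)$, in such a way that $\dot a=a|_{X\setminus Y}$ for $a\in C_0(X)$. So $D_Y\cap C_0(X)=C_0(Y)$, and the last assertion follows from Lemma~\ref{lem:support} and Tietze's Theorem.

Let $I$ be any ideal and write $I\cap C_0(X)=C_0(Y)$. The open set~$Y$ is invariant because $w^*C_0(Y)w\subseteq I\cap C_0(X)$ for each $w\in C_c(W,\LL)$ and each bisection~$W$. We have $D_Y\subseteq I$. If $I/D_Y\ne0$, the last assertion gives $a\in C_0(X)^+$ with $0\ne\dot a\in I/D_Y$. Then $a\in I$ and $a\notin C_0(Y)$, which is absurd. So $I=D_Y$.
\end{proof}

\section{Pure infiniteness and stable finiteness}\label{sec:main}

We begin with simple algebras, where the two cases of Proposition~\ref{prop:alternative} give the two sides of the dichotomy.

\begin{theorem}\label{thm:simple}
Let $D=\Cr(\G,\LL)$ be simple. Exactly one of the following holds:
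\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{sa} $S$ has a nontrivial state and $D$ is stably finite;
\item\label{sb} each $f\in F(\OO)$ satisfies $(n+1)f\precsim nf$ for some $n\ge1$, all states on~$S$ are trivial, and $D$ is not stably finite.
\end{enumerate}
\end{theorem}

\begin{proof}
As $\G$ is minimal, $Y=X$ in Proposition~\ref{prop:alternative} for every nonempty $U\in\OO$.

Suppose that \ref{alt1} holds for some~$U$. Lemma~\ref{lem:trace} gives a nontrivial state and a map~$d$ on $\Cu(D)$. Choose $a\in C_0(X)^+$ with $\supp a=U$. Then $d([a])<\infty$, and $d([(a-\eps)_+])>0$ for some $\eps>0$. Let $p\in D\otimes\K$ be a nonzero projection. Simplicity and~\ref{C2} give $[p]\le n[a]$ and $[(a-\eps)_+]\le n[p]$ for some~$n$. So $0<d([p])<\infty$ for all such~$p$. By additivity of~$d$, no projection is infinite. Thus \ref{sa} holds.

Otherwise, \ref{alt2} holds for all nonempty $U\in\OO$. For nonzero $f\in F(\OO)$, apply it with $U=\supp f$, $K=\overline U$ and $m=2\|f\|_\infty$. This gives $2nf\le s_*\beta$ and $r_*\beta\le nf$. Hence $(n+1)f\precsim nf$, and every state takes the value $0$ or~$\infty$ at~$f$. Next choose $a\in C_c(X)^+$ with $\|a\|>1$ and a nonempty $U\in\OO$ inside $\{a>1\}$. Apply~\ref{alt2} with $K=\overline{\supp a}$ and $m=2$. Lemma~\ref{lem:transfer} gives $2n[a]\le n[(a-1)_+]$ for some $n\ge1$. So Lemma~\ref{lem:projection}, applied to $a\otimes1_n$, yields an infinite projection in $M_n(D)$. Thus \ref{sb} holds.
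\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\ref{m1}: This is contained in Theorem~\ref{thm:simple}.

\ref{m5}: Suppose that $D=\Cr(\G,\LL)=\Ce(\G,\LL)$ is not stably finite. By Theorem~\ref{thm:simple} and plain paradoxes, $S$ is purely infinite. Given a nonzero $b\in D^+$, Lemma~\ref{lem:support} provides a nonzero $a\in C_0(X)^+$ with $[a]\le[b]$. Corollary~\ref{cor:infinite} gives $2[a]\le[a]$, and then simplicity and~\ref{C2} give $[b]\le[a]$. Hence $2[b]\le2[a]\le[a]\le[b]$, and $D$ is purely infinite.

\ref{m4}: Let $\Cr(\G,\LL)$ be purely infinite, let $f\in F(\OO)$ be nonzero and put $U=\supp f\in\OO$. Choose $a\in C_0(X)^+$ with $\supp a=U$. Since $2[a]\le[a]$, Lemma~\ref{lem:trace} rules out case~\ref{alt1} of Proposition~\ref{prop:alternative}. Let $0\ne k\ll2f$. Choose $V\in\OO$ with $\supp k\Subset V\Subset U$ and put $g=\|k\|_\infty1_V$, so that $k\ll g$. Case~\ref{alt2} with $K=\overline V$ and $m=2\|k\|_\infty$ gives $(n+1)g\precsim nf$ for some $n\ge1$. Almost unperforation yields $g\precsim f$. So there is $\beta\in F(\B)$ with $k\le s_*\beta$ and $r_*\beta\le f$. As $k$ was arbitrary, $2f\precsim f$.

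\ref{m2}: By Lemmas \ref{lem:ideals} and~\ref{lem:Cideals}, the bijection is $I_Y\leftrightarrow D_Y$.

\ref{m3}: Let $S$ be purely infinite and $D=\Ce(\G,\LL)$. We claim that for ideals $I\subsetneq J$ of~$D$, there is a projection $p\in J\setminus I$ with $2[p]\le[p]$. Under the separation hypothesis, Lemma~\ref{lem:Cideals} and Corollary~\ref{cor:infinite} let us take $p=1_K$ for a compact $K\in\OO$. If there are finitely many ideals, use Lemma~\ref{lem:Cideals} to choose $a\in C_0(X)^+$ in $J\setminus I$. The ideals generated by $(a-\eps)_+$ stabilise as $\eps\searrow0$, so one of them contains~$a$. Corollary~\ref{cor:infinite} and~\ref{C2} give $2[a]\le[a]\le[(a-\eps)_+]$ for this~$\eps$. Lemma~\ref{lem:projection} supplies~$p$, which generates the same ideal as~$a$. This proves the claim.

Now let $b$ be a nonzero positive element of a quotient $D/I$. Choose $\dot a$ as in Lemma~\ref{lem:Cideals}, and let $J/I$ be the ideal that it generates. The claim gives a nonzero projection $\dot p\in J/I$ with $2[\dot p]\le[\dot p]$. Corollary~\ref{cor:infinite} and~\ref{C2} give $[\dot p]\le[\dot a]\le[b]$. So the hereditary subalgebra generated by~$b$ contains an infinite projection. By~\ref{C4}, $D$ is purely infinite.
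\end{proof}

\begin{remark}
The claim in the proof of~\ref{m3} also shows that projections separate the ideals of $\Ce(\G,\LL)$. This recovers the ideal property, which \cite{KMP} obtains under the same hypotheses.
\end{remark}

\end{document}
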